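\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main2}}
\newtheorem*{thmB}{Theorem \ref{mainrow}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
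\newcommand{\bt}{\mathbf t}
\newcommand{\du}{\circledast}
\renewcommand{\phi}{\varphi}

\title{Decomposable Specht modules in type $B$: bihooks in quantum characteristic two and bipartitions with a one-row component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the decomposable Specht modules indexed by bihooks for the Iwahori--Hecke algebra of type $B$ in quantum characteristic $e=2$, over every field.
This proves the conjecture of Speyer and Sutton for $e=2$ and accounts for the exceptions that they found by computer in positive characteristic.
For $e\geq3$, we classify the decomposable Specht modules in which one component is a row or a column and the other is an arbitrary partition with, respectively, at least two rows or two columns.
This yields new decomposable Specht modules in every positive characteristic.
\end{abstract}

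\section{Introduction}

A Specht module for the Iwahori--Hecke algebra of type $B$ can be decomposable only if the quantum characteristic $e$ is $2$ or the two entries of the bicharge $(\kappa_1,\kappa_2)$ agree~\cite{Rou,FS}.
In type $A$ only the first possibility arises, and the decomposable Specht modules labelled by hooks were classified by Murphy~\cite{Mur} and Speyer~\cite{Spe}; see also~\cite{DG}.

Speyer and Sutton~\cite{SS} began the corresponding study in type $B$ with \emph{bihooks}, the bipartitions whose components are both hooks.
Their main theorem and its extension for $e=2$ \cite[Theorems 4.1 and 5.4]{SS} give families of decomposable Specht modules, all derived from $S_{((ke),(je))}$.
Muth, Speyer and Sutton~\cite{MSS} related these modules to the Schur algebra and settled the remaining cases within those families.
For $e=2$, \cite[Conjecture 5.5]{SS} predicts that the only other examples come from a decomposable component, provided that $\kappa_1\neq\kappa_2$ or the field has characteristic $0$.
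Outside that range, Speyer and Sutton found further examples by computer and proposed no classification.

Our first theorem gives the classification for $e=2$ without any restriction.
Let $\F$ be the ground field, of characteristic $p\geq0$, and put
\[
W(x)=\{0\leq u\leq x : \tbinom xu\neq0\text{ in }\F\},\qquad
\Sigma(j,k)=\{0\leq s\leq\min(j,k) : j-s\in W(j+k-2s)\}.
\]

\begin{thmA}
Let $e=2$ and $\la=((a_1+1,1^{l_1}),(a_2+1,1^{l_2}))$.
Let $k_1,k_2,j_1,j_2$ be the integer parts of $a_1/2,l_1/2,a_2/2,l_2/2$, and let $k=k_1+k_2$ and $j=j_1+j_2$.
Then $S_\la$ is decomposable if and only if the Specht module of one of its components is decomposable, or $\kappa_1=\kappa_2$ and one of the following holds.
\begin{enumerate}
\item Both components have even size, $a_1l_1=a_2l_2=0$, and $|\Sigma(j+1,k+1)|>1$.
\item $a_1,l_1,a_2,l_2$ have the same parity, $k_1k_2=j_1j_2=0$, and $|\Sigma(j,k)|>1$.
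\item $a_1,l_1,a_2,l_2$ have the same parity, $k_1k_2+j_1j_2>0$, and some $s\in\Sigma(j,k)$ satisfies
\[
k_2\in W(s)+W(k-s)\quad\text{and}\quad j_2\in W(s)+W(j-s).
\]
\end{enumerate}
\end{thmA}

Cases (i) and (ii) are the families of~\cite{SS,MSS}.
Case (iii) and the completeness of the list are new, and \cite[Conjecture 5.5]{SS} follows.
The mechanism behind case (iii) also operates for $e\geq3$, where it produces examples that are not bihooks.

\begin{thmB}
Let $e\geq3$, $\kappa_1=\kappa_2$ and $m\geq1$, and let $\la$ be any partition with at least two rows.
Then $S_{((m),\la)}$ is indecomposable, and $S_{(\la,(m))}$ is decomposable if and only if all of the following hold.
\begin{enumerate}
\item $m=je+e-1$ and $\la=(k_1e+e-1,k_2e)$ for some integers $j,k_1,k_2$.
\item $\binom{k_1+1}{u}=0$ in $\F$ for $1\leq u\leq k_2$.
\item $k_2\in W(k-s)$ for some $s\in\Sigma(j,k)$, where $k=k_1+k_2$.
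\end{enumerate}
\end{thmB}

For instance, if $\ell$ is prime then $S_{((\ell e-1,e),(\ell e-1))}$ is decomposable precisely when $p=\ell$.
Conjugation gives the corresponding theorem for a column.
We do not obtain a classification for all bipartitions.

Section~\ref{sec:back} fixes notation and lists the results that we quote.
In Section~\ref{sec:lead} we attach to each endomorphism its leading term in the Mackey filtration.
In Section~\ref{sec:rows} we decide when a summand of a product of two rows splits off a larger product.
The two theorems are proved in Sections~\ref{sec:two} and~\ref{sec:arb}, by using the degree of the leading term to rule out any other decomposition.
Two longer arguments are deferred to Section~\ref{sec:proofs}.

\section{Background}\label{sec:back}

\subsection{KLR algebras}

Let $2\leq e<\infty$ and $I=\Z/e\Z$.
We write $\alpha_i$ for the simple roots of type $A^{(1)}_{e-1}$ and $\delta=\sum_i\alpha_i$, so that $(\delta,\alpha_i)=0$.
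Let $R_n$ be the KLR algebra on $n$ strands, with the generators $e(\bi),y_u,\psi_u$ and the relations of \cite[\S3.1]{KMR}.
As in~\cite{SS}, we work over an arbitrary field with its cyclotomic quotients $R_n^\Lambda$, which include the Hecke algebras of types $A$ and $B$ by~\cite{BK}.

Modules are graded and finite-dimensional.
Isomorphisms are understood up to a shift, and $\Hom$ includes maps of all degrees.
A decomposable module has a non-trivial idempotent endomorphism of degree $0$.
We write $M^\du$ for the graded dual of $M$.

A \emph{word} of $M$ is an $\bi\in I^n$ with $e(\bi)M\neq0$, and its \emph{weight} is $\sum_u\alpha_{i_u}$.
For $i\neq j$, $h=1-(\alpha_i,\alpha_j)$ and any words $\bi,\bj$, we have the Serre relation~\cite{KL2}
\begin{equation}\label{serre}
\sum_{u=0}^h(-1)^u\binom hu\dim e(\bi\, i^u\,j\,i^{h-u}\,\bj)M=0.
\end{equation}

The \emph{segment} $L(i;r)$ is the one-dimensional module with word $(i,i+1,\dots,i+r-1)$ on which every $y_u$ and $\psi_u$ vanishes.
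We put $\one_r=L(0;r)$ and denote its word by $\bt_r$.
For an $R_n$-module $N$, let $N^\bt$ be the largest submodule having no word other than $\bt_n$.

A \emph{level one module} is an $R_n^{\Lambda_0}$-module.
Its words begin with $0$ but not with $00$, and $y_1$ and $\psi_1$ act as zero.
Forgetting the first strand therefore changes neither submodules nor homomorphisms of level one modules.

\subsection{Induction and restriction}

For an $R_m$-module $M$ and an $R_n$-module $N$, the induced module is $M\circ N=\bigoplus_w\psi_w(M\otimes N)$, where $w$ runs over the shuffles.
The product $\circ$ is exact, and $(M\circ N)^\du\cong N^\du\circ M^\du$.
Taking the coefficient of the longest shuffle gives an isomorphism \cite[Theorem 2.2]{LV}
\begin{equation}\label{coind}
\Hom(X,M\circ N)\cong\Hom(\Res_{n,m}X,N\boxtimes M).
\end{equation}
We also use the Mackey filtration \cite[Proposition 2.18]{KL1} of a restriction of $M\circ N$.
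Its layers are obtained by restricting $M$ and $N$ and then inducing corresponding pieces together.

Suppose that the word of a segment $L''$ is that of $L$ followed by that of $L'$.
Then there are non-zero maps $L\circ L'\to L''$ and $L''\to L'\circ L$, each unique up to a scalar.
We call them the \emph{merge} and the \emph{split}.

\subsection{Specht modules}

Let $S_\la$ be the column Specht module of \cite[Definition 7.11]{KMR}, with generator $z_\la$.
It has a homogeneous basis indexed by standard tableaux.
To compute the degree of a tableau, add its nodes in order: each new $i$-node contributes the number of addable $i$-nodes above it minus the number of removable $i$-nodes above it.
By \cite[Theorems 7.25 and 8.2]{KMR}, the dual of $S_\la$ is the row Specht module $S^\la$, and for partitions $\la,\mu$ we have
\[
S_{(\la,\mu)}\cong S_\mu\circ S_\la,
\]
where $S_\la$ has charge $\kappa_1$ and $S_\mu$ has charge $\kappa_2$.
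If $\kappa_1=\kappa_2$, we take both to be $0$.

The next lemma is the standard consequence of the branching rule~\cite{BKW} and $\mathfrak{sl}_2$-categorification~\cite{CR,KK} that underlies the reductions in \cite[\S4]{SS}.

\begin{lem}\label{scopes}
The divided power restriction functor $e_i^{(h)}$ is fully faithful on the Specht modules $S_\la$ for which $\la$ has no addable $i$-node and exactly $h$ removable $i$-nodes.
It sends $S_\la$ to the Specht module obtained by removing these nodes.
\end{lem}

\subsection{Permutation modules}\label{sec:perm}

Let $M^{(j,k)}$ be the permutation module of $\mathfrak S_d$ on tabloids of shape $(j,k)$, where $d=j+k$.
We recall some classical facts; see~\cite{Gre}.
The endomorphism algebra of $\bigoplus_{j+k=d}M^{(j,k)}$ is the Schur algebra $S(2,d)$.
It is generated by the projections and the divided powers $E^{(b)}$ and $F^{(b)}$, which move $b$ entries up or down a row in all possible ways.

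The simple $S(2,d)$-modules are indexed by $0\leq s\leq d/2$.
The $(j,k)$-weight space of the $s$th one is zero unless $s\in\Sigma(j,k)$.
In that case it is spanned by the monomial $X^{j-s}Y^{k-s}$, and
\begin{equation}\label{Eb}
E^{(b)}X^{j-s}Y^{k-s}=\tbinom{k-s}{b}X^{j-s+b}Y^{k-s-b}.
\end{equation}
Thus $\End M^{(j,k)}$ modulo its radical is a product of copies of $\F$, indexed by $\Sigma(j,k)$.

\section{Leading terms}\label{sec:lead}

Let $M,M'$ be $R_m$-modules of weight $\beta$, and let $N,N'$ be $R_n$-modules of weight $\gamma$.
Let $\mathcal F_r\subseteq\Res_{m,n}(M'\circ N')$ be the sum of the spaces $\psi_w(M'\otimes N')$ for which $w$ puts at most $r$ strands of $N'$ in the first $m$ positions.
The \emph{order} of $\phi:M\circ N\to M'\circ N'$ is the least $r\geq0$ with $\phi(M\otimes N)\subseteq\mathcal F_r$.
The maps of order $0$ are the elements of $\Hom(M,M')\otimes\Hom(N,N')$.

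\begin{lem}\label{lead}
A non-zero map $\phi$ of order $r$ determines a non-zero map
\[
f:\Res_{r,m-r}M\boxtimes\Res_{n-r,r}N\longrightarrow\Res_{m-r,r}M'\boxtimes\Res_{r,n-r}N'.
\]
It sends $e(\ba\bb)M\otimes e(\bc\bd)N$ to $e(\bb\bd)M'\otimes e(\ba\bc)N'$, where $\ba$ and $\bd$ have length $r$, and it commutes with the four KLR algebras acting on the strands of $\ba,\bb,\bc,\bd$.
If $\phi$ is homogeneous and $\ba$ has weight $\theta$, then this component of $f$ has degree $\deg\phi+(\theta,\beta+\gamma-\theta)$.
\end{lem}

\begin{proof}
The Mackey layer $\mathcal F_r/\mathcal F_{r-1}$ is obtained from the target of $f$ by inducing the first and third factors together, and the second and fourth factors together.
Apply \eqref{coind} to both inductions in the non-zero map $M\boxtimes N\to\mathcal F_r/\mathcal F_{r-1}$.
The result $f$ is the coefficient of the longest shuffle in $\mathcal F_r$.
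In that shuffle $\ba$ crosses $\bb$ and $\bd$, and $\bd$ crosses $\bc$.
The words $\ba$ and $\bd$ both have weight $\theta$, so the shuffle has degree $-(\theta,\beta+\gamma-\theta)$.
\end{proof}

We call $f$ the \emph{leading term} of $\phi$, and say that $(\ba,\bb,\bc,\bd)$ \emph{occurs} if the corresponding component is non-zero.
If all four modules have level one, then each of $\ba,\bb,\bc$ is empty or begins with $0$.

For the algebras acting on $\ba$ and $\bc$, the image of $f$ is a submodule of a direct sum of copies of $\Res_{r,n-r}N'$.
For those acting on $\ba$ and $\bb$, it is a quotient of a direct sum of copies of $\Res_{r,m-r}M$.
The pairs $\bb,\bd$ and $\bc,\bd$ behave in the same way.
We can therefore apply results about submodules and quotients of restrictions, such as the following one, to this image.

\begin{lem}\label{triv}
Let $N$ be a level one $R_n$-module, let $r\geq1$, and let $X$ be a submodule of $\Res_{r,n-r}N$.
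Suppose that each word of $X$ has the form $\bt_r\bc$, with $\bc$ empty or beginning with $0$.
Then $X\subseteq N^\bt$.
\end{lem}

\begin{proof}
Let $Y=R_nX$.
Since $\psi_1$ acts as zero, each word of $Y$ is a shuffle of $\bt_r$ and some $\bc$ whose first letter comes from $\bt_r$.
It cannot begin with $00$, so it begins with $01$.
If $e=2$, its third letter, when there is one, is $0$.

Let $u$ be maximal such that all words of $Y$ begin with $\bt_u$, and suppose that $u<n$.
Then $u\geq2$, and $u\geq3$ if $e=2$.
Put $i=u-1$, and take a word of $Y$ beginning with $\bt_ux$, where $x\neq i+1$.
Apply \eqref{serre} to the following subword ending in position $u+1$:
\[
\begin{array}{ll}
(i,x)&\text{if }e\geq3\text{ and }x\neq i-1,i;\\
(i-1,i,x)&\text{if }e\geq3\text{ and }x\in\{i-1,i\};\\
(i,i-1,i,i)&\text{if }e=2.
\end{array}
\]
No other word in the relation begins with $\bt_u$.
The relation thus has exactly one non-zero term, which is absurd.
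\end{proof}

\begin{cor}\label{rowlead}
Let $N,N'$ be level one modules of the same weight.
If $\phi:\one_m\circ N\to\one_m\circ N'$ has positive order, then its leading term has image in $\one_m\otimes(N')^\bt$.
\end{cor}

\section{Summands of a product of two rows}\label{sec:rows}

Put $P_j=\one_{je+e-1}$ and $Q_b=L(-1;be)$ for $j,b\geq0$.
A split followed by a merge defines maps
\begin{align*}
x^{(b)}&:P_j\circ P_k\to P_j\circ Q_b\circ P_{k-b}\to P_{j+b}\circ P_{k-b},\\
\bar x^{(b)}&:P_{j+b}\circ P_{k-b}\to P_j\circ\one_{be}\circ P_{k-b}\to P_j\circ P_k.
\end{align*}
Part (i) of the next result is a form of the imaginary Schur--Weyl duality of~\cite{KM} used in~\cite{MSS}.
We prove the precise version that we need in Section~\ref{sec:proofs}.

\begin{prop}\label{rows}
Fix $d$, and let $(j,k)$ run over the pairs with $j+k=d$.
\begin{enumerate}
\item For $i\in I$, multiplication by $e(i,i+1,\dots,i+de-1)$ defines a fully faithful functor taking $L(i;je)\circ L(i;ke)$ to $M^{(j,k)}$.
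It takes the generator to a tabloid.
\item There is a fully faithful functor taking $P_j\circ P_k$ to $M^{(j,k)}$ and $x^{(b)}$ to a non-zero multiple of $E^{(b)}$.
\end{enumerate}
\end{prop}

By \S\ref{sec:perm}, we obtain algebra homomorphisms $\omega_s:\End(P_j\circ P_k)\to\F$ for $s\in\Sigma(j,k)$, whose common kernel is the radical.
Correspondingly $P_j\circ P_k=\bigoplus_{s\in\Sigma(j,k)}Y_s$, where the indecomposable module $Y_s$ depends only on $s$ and $d$.
The index $s$ is the least value of $\min(j,k)$ for which $Y_s$ is a summand.
Since $(P_j\circ P_k)^\du\cong P_k\circ P_j$, it follows that $Y_s$ is self-dual and that duality preserves $\omega_s$.

\begin{defn}
A level one module $N$ is \emph{$k$-admissible} if it is equipped with an injection $\iota:P_k\to N$ of degree $0$, and there is no non-zero map $N\to P_k$ of degree $2$.
We then put
\[
B(N)=\{0\leq b\leq k : g\iota\neq0\text{ for some }g:N\to Q_b\circ P_{k-b}\}.
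\]
\end{defn}

\begin{lem}\label{factor}
Let $N$ be $k$-admissible and $s\in\Sigma(j,k)$.
\begin{enumerate}
\item If $B(N)$ meets $W(k-s)$, then $\omega_s(\chi(1\circ\iota))\neq0$ for some $\chi:P_j\circ N\to P_j\circ P_k$.
\item If there is such a $\chi$ of degree $0$, then $B(N)$ meets $W(k-s)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g:N\to Q_b\circ P_{k-b}$, let $\hat g:P_j\circ N\to P_{j+b}\circ P_{k-b}$ be $1\circ g$ followed by the merge.
The map $g\iota$ is a multiple of the split.
Hence $\hat g(1\circ\iota)$ is a multiple of $x^{(b)}$, and is non-zero exactly when $g\iota\neq0$.

For (i), choose $b\in B(N)\cap W(k-s)$ and $g$ with $g\iota\neq0$.
By \eqref{Eb}, $E^{(b)}$ is non-zero on the $(j,k)$-weight space of the $s$th simple module.
By simplicity there is a map $\xi$ with $\omega_s(\xi x^{(b)})\neq0$, and we take $\chi=\xi\hat g$.

For (ii), it suffices by \eqref{Eb} to write $\chi$ as a sum of maps $\bar x^{(b)}\hat g$.
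Let $m,n$ be the lengths of $P_j,P_k$, and let $r$ be the order of $\chi$.
If $r=m=n$, then Lemma~\ref{lead} gives a non-zero map $N\to P_k$ of degree $(\beta,\beta)=2$, contrary to admissibility.
So $r<\max(m,n)$, and we prove the assertion for all maps with this property by induction on $r$.

One of $\bb,\bc$ is non-empty.
It begins with $0$ and follows $\ba=\bt_r$ in $\bt_m$ or $\bt_n$.
Thus $r=be$ for some $b$, and
\[
\mathcal F_r/\mathcal F_{r-1}\cong(P_{j-b}\circ\one_{be})\boxtimes(Q_b\circ P_{k-b}).
\]
The map from $P_j\boxtimes N$ to this layer is the tensor product of the split with some $g$.
Now $\bar x^{(b)}$ sends the generator into $\mathcal F_r$.
Up to a non-zero scalar, its image in the layer is the image of the split tensored with the generator of $Q_b\circ P_{k-b}$.
Subtracting a multiple of $\bar x^{(b)}\hat g$ from $\chi$ therefore lowers the order, or gives zero if $r=0$.
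\end{proof}

\begin{prop}\label{crit}
Let $N$ be $k$-admissible and let $M^\du$ be $j$-admissible, with maps $\iota:P_k\hookrightarrow N$ and $\pi:M\twoheadrightarrow P_j$ that are not both isomorphisms.
Suppose that each idempotent of degree $0$ in $\End(M\circ N)$ acts by one and the same scalar on the submodule $\ker\pi\circ N$ and on the quotient $M\circ\coker\iota$.
Then $M\circ N$ is decomposable if and only if, for some $s\in\Sigma(j,k)$,
\[
B(N)\cap W(k-s)\neq\varnothing\quad\text{and}\quad B(M^\du)\cap W(j-s)\neq\varnothing.
\]
\end{prop}

\begin{proof}
Let $\phi\neq0,1$ be an idempotent of degree $0$.
Replacing it by $1-\phi$ if necessary, we may suppose that the scalar is $0$.
Then $\phi=(1\circ\iota)\phi'(\pi\circ1)$ for some $\phi':P_j\circ N\to M\circ P_k$ of degree $0$.
Put $\bar\phi=(\pi\circ1)\phi'(1\circ\iota)\in\End(P_j\circ P_k)$.
For every $h$, the map $\phi^{h+2}$ factors through $\bar\phi^h$.
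So $\bar\phi$ is not nilpotent, and $\omega_s(\bar\phi)\neq0$ for some $s$.
Lemma~\ref{factor}(ii) and its dual give the two conditions.

Conversely, Lemma~\ref{factor}(i) and its dual give $\chi$ and $\xi:P_j\circ P_k\to M\circ P_k$ such that $\omega_s$ is non-zero on
\[
\chi(1\circ\iota)(\pi\circ1)\xi=\chi(\pi\circ1)(1\circ\iota)\xi.
\]
The right-hand side factors through $M\circ N$, so $Y_s$ is a summand of $M\circ N$.
It is proper because $\dim(P_j\circ P_k)<\dim(M\circ N)$.
\end{proof}

\section{Quantum characteristic two}\label{sec:two}

Throughout this section $e=2$, and $H(a,l)$ denotes the hook module $S_{(a+1,1^l)}$ of charge $0$.

\begin{thm}\label{main2}
Let $\la=((a_1+1,1^{l_1}),(a_2+1,1^{l_2}))$.
Let $k_1,k_2,j_1,j_2$ be the integer parts of $a_1/2,l_1/2,a_2/2,l_2/2$, and let $k=k_1+k_2$ and $j=j_1+j_2$.
Then $S_\la$ is decomposable if and only if the Specht module of one of its components is decomposable, or $\kappa_1=\kappa_2$ and one of the following holds.
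\begin{enumerate}
\item Both components have even size, $a_1l_1=a_2l_2=0$, and $|\Sigma(j+1,k+1)|>1$.
\item $a_1,l_1,a_2,l_2$ have the same parity, $k_1k_2=j_1j_2=0$, and $|\Sigma(j,k)|>1$.
\item $a_1,l_1,a_2,l_2$ have the same parity, $k_1k_2+j_1j_2>0$, and some $s\in\Sigma(j,k)$ satisfies $k_2\in W(s)+W(k-s)$ and $j_2\in W(s)+W(j-s)$.
\end{enumerate}
\end{thm}

We begin with the structure of a single hook.
After forgetting the first strand,
\begin{equation}\label{hook}
H(a,l)\cong L(1;l)\circ L(1;a).
\end{equation}
Indeed, the Specht relations give a surjection from right to left, and both sides have dimension $\binom{a+l}{a}$.
In particular $H(a,l)^\du\cong H(l,a)$.

A \emph{double} of a word $\bi$ is a pair of equal adjacent letters.
Let $h(\bi)$ be the number of doubles.
Let $\zeta(\bi)$ be $1$ if $\bi$ ends in $0$, and $0$ if it ends in $1$.

\begin{defn}
A level one module $N$ is \emph{thin}, of \emph{type} $\eta_N\in\{0,\pm1\}$, if after a shift of grading each word $\bi$ of $N$ satisfies
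\[
i_u\neq i_{u+1}\text{ for all odd }u,\qquad
\dim_qe(\bi)N\in\Z_{>0}\,q^{\eta_N\zeta(\bi)}(q+q^{-1})^{h(\bi)}.
\]
\end{defn}

In a word of a thin module, a prefix of even length has weight in $\Z\delta$, and a prefix of odd length ending in $i$ has weight in $\alpha_i+\Z\delta$.

The doubles of such a word are disjoint, so they give commuting actions of rank two nilHecke algebras on $e(\bi)N$.
Each is a $2\times2$ matrix algebra over its centre.
Hence
\begin{equation}\label{nil}
e(\bi)N\cong U\otimes V^{\otimes h(\bi)},
\end{equation}
where $V=V_{-1}\oplus V_1$ is two-dimensional and $U$ lies in the single degree $\eta_N\zeta(\bi)$.
Any operator of positive degree commuting with these algebras must vanish.
Thus $y_u$ acts as zero if position $u$ is in no double, and otherwise it maps $V_{-1}$ onto $V_1$ in the corresponding factor.
It also follows that quotients of $N$ are thin of the same type.

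The next proof groups the entries of a tableau in pairs, as in~\cite{Spe}.
The action of the $y_u$ on hook modules was computed explicitly in~\cite{Hud}.

\begin{lem}\label{hookthin}
$H(a,l)$ is thin.
Its type is $0$ if $a\equiv l\pmod2$ or $al=0$, and is $(-1)^l$ otherwise.
\end{lem}

\begin{proof}
An entry in the arm contributes $0$ to the degree of a standard tableau.
An entry $u$ in the leg contributes $(-1)^u$, plus $1$ if its residue is $0$.
Up to a constant, the degree is therefore the number of even entries in the leg minus the number of odd entries there.

Just before an even entry $u$ is placed, the next nodes of the arm and the leg have the same residue, which differs from that of $u-1$.
If $u$ and $u+1$ go into the same limb, they do not form a double, and together they contribute $0$.
Otherwise they form a double, and the two ways of placing them contribute $\pm1$.
If the size is even, the unpaired last entry contributes $1$ exactly when it is in the leg, that is, when its residue is that of $l$.
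If $al=0$ there is only one word.
\end{proof}

Write $[\bi|\bj]=1$ if $\bi,\bj$ are non-empty and the last letter of $\bi$ is the first letter of $\bj$, and $[\bi|\bj]=0$ otherwise.

\begin{lem}\label{degree}
Let $M,N$ be thin, let $N'$ be a quotient of $N$, and let $\phi:M\circ N\to M\circ N'$ have degree $0$ and positive order.
If $(\ba,\bb,\bc,\bd)$ occurs, then
\begin{equation}\label{deg}
(\theta,\beta+\gamma-\theta)=[\ba|\bb]+[\ba|\bc]+[\bb|\bd]+[\bc|\bd]+\Delta_M+\Delta_N,
\end{equation}
where $\Delta_M=\eta_M(\zeta(\bb\bd)-\zeta(\ba\bb))$ and $\Delta_N=\eta_N(\zeta(\ba\bc)-\zeta(\bc\bd))$.
\end{lem}

\begin{proof}
By Lemma~\ref{lead}, the left-hand side is the degree of this component of $f$.
Decompose its source and target by \eqref{nil}.
The map commutes with the nilHecke algebra of each double lying inside one of the four words, so it is the identity on those factors $V$.
The factors $U$ contribute $\Delta_M+\Delta_N$ to its degree.

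Suppose that $[\ba|\bb]=1$.
The generator $y$ on the first strand of $\bb$ is $y_1=0$ on the target.
So $f$ kills $V_1$ in the corresponding factor of the source, and this factor contributes $1$.

Suppose that $[\bc|\bd]=1$.
Then $\bc$ has even length, so its last two letters differ, and the last letter of $\ba\bc$ is in no double.
The generator $y$ on the last strand of $\bc$ thus vanishes on the target, and we again get a contribution of $1$.

In the same way, if $[\ba|\bc]=1$ or $[\bb|\bd]=1$, then the generator $y$ on the first strand of $\bc$, or on the last strand of $\bb$, vanishes on the source.
The image then lies in $V_1$ in the corresponding factor of the target, which contributes $1$.
\end{proof}

\begin{lem}\label{cut}
Let $N$ be a thin $R_n$-module, and let $r$ be even with $0<r<n$.
Let $X$ be a submodule of $\Res_{r,n-r}N$ whose words all have $(i_r,i_{r+1})=(1,0)$.
Then $X\subseteq N^\bt$.
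\end{lem}

\begin{proof}
Let $Y$ be the module generated by $X$ under $R_{r+1}$, acting on the first $r+1$ strands.
Its words are shuffles of a word ending in $1$ with the letter $0$, so none ends in $00$.
They have weight in $\alpha_0+\Z\delta$, so all end in $0$.

If a word of $Y$ has a double, it therefore ends in $00(10)^h$ with $h\geq1$.
Choose such a word with $h$ minimal.
No word of $Y$ contains $000$, so \eqref{serre} allows us to replace $0010$ by $0100$.
This gives a word ending in $00(10)^{h-1}$, a contradiction.
Hence all words of $X$ begin with $\bt_r$, and Lemma~\ref{triv} applies.
\end{proof}

These two lemmas dispose of hooks of even size.
The case analysis is given in Section~\ref{sec:proofs}.

\begin{prop}\label{even}
Let $M,N$ be hook modules, at least one of which has even size.
Unless both are one-dimensional and of even size, every endomorphism of $M\circ N$ of degree $0$ has order $0$.
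\end{prop}

We turn to hooks of odd size.

\begin{lem}\label{oddhook}
Let $N=H(2k_1,2k_2)$ and $k=k_1+k_2$.
\begin{enumerate}
\item $N^\bt\cong P_k$, and this makes $N$ a $k$-admissible module.
\item Every map $N\to N/N^\bt$ lifts to an endomorphism of $N$.
\item For $0\leq s\leq k$, the set $B(N)$ meets $W(k-s)$ if and only if $k_2\in W(s)+W(k-s)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{hook} and Proposition~\ref{rows}(i), we may identify $N$ with $Q_{k_2}\circ Q_{k_1}$, and $e(\bt_{2k+1})N$ with $M^{(k_2,k_1)}$.

(i) This weight space lies in a single degree, so there is no non-zero map $N\to P_k$ of degree $2$.
For the same reason $N^\bt$ is a sum of copies of $P_k$.
It is therefore the line spanned by the sum of all tabloids.

(ii) Lift the image of the generator to $v\in M^{(k_2,k_1)}$.
For $w\in\mathfrak S_{k_2}\times\mathfrak S_{k_1}$, the vector $wv-v$ is a multiple of the sum of all tabloids.
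Its coefficient on the generating tabloid is zero, so $wv=v$.
By fullness in Proposition~\ref{rows}(i), some endomorphism of $N$ sends the generator to $v$.

(iii) Applying \eqref{coind}, forgetting the first strand and applying \eqref{coind} again gives
\[
\Hom(N,Q_b\circ P_{k-b})\cong\Hom(Q_{k_2}\circ Q_{k_1},Q_b\circ Q_{k-b})\cong\Hom(M^{(k_2,k_1)},M^{(b,k-b)}),
\]
compatibly with restriction to $N^\bt$.
The last space is spanned by the maps sending a $k_2$-subset to the sum of the $b$-subsets that meet it in $u$ points.
Such a map sends the sum of all tabloids to $\binom bu\binom{k-b}{k_2-u}$ times the sum of all tabloids.
So $b\in B(N)$ if and only if $k_2\in W(b)+W(k-b)$.
Taking $b=k-s$ proves one implication.
For the other, if $b\in W(k-s)$ then Vandermonde's identity and Lucas's theorem give
\[
W(b)+W(k-b)\subseteq W(b)+W(k-s-b)+W(s)=W(k-s)+W(s).\qedhere
\]
\end{proof}

\begin{lem}\label{odd}
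Let $M=H(2j_1,2j_2)$ and $N=H(2k_1,2k_2)$.
Every map $M\circ N\to M\circ(N/N^\bt)$ of degree $0$ has order $0$.
\end{lem}

\begin{proof}
Suppose that the order $r$ is positive.
We have $\beta,\gamma\in\alpha_0+\Z\delta$ and $\Delta_M=\Delta_N=0$.

If $r$ is odd, then $\bb$ is a prefix of $\bb\bd$ of even length.
So $\theta\in\alpha_0+\Z\delta$, and $\ba$ ends in $0$.
As $r$ is odd, $\ba$ cannot be followed by $0$, so $\bb$ and $\bc$ are empty.
Now \eqref{deg} reads $2=0$.

If $r$ is even, then $\theta\in\Z\delta$ and $\bc$ is non-empty.
By \eqref{deg}, $[\ba|\bc]=0$ for every occurring quadruple.
Lemma~\ref{cut} then gives $(N/N^\bt)^\bt\neq0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Write $S_\la=M\circ N$, where $N$ and $M$ belong to the first and second components.
If either is decomposable then so is $S_\la$, so assume that neither is.

If $a\not\equiv l\pmod2$, the two segments in \eqref{hook} end in different letters or one of them is empty, so Lemma~\ref{lead} gives $\End H(a,l)=\F$.
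If $a\equiv l\pmod2$, then Lemma~\ref{scopes} and Proposition~\ref{rows}(i) give
\begin{equation}\label{hookend}
\End H(a,l)\cong\End M^{(\lfloor l/2\rfloor,\lfloor a/2\rfloor)}.
\end{equation}
Thus $\End M$ and $\End N$ are local with residue field $\F$, and so is $\End M\otimes\End N$.
In particular, $S_\la$ is indecomposable if all its endomorphisms of degree $0$ have order $0$.

This is so if $\kappa_1\neq\kappa_2$, because a non-empty $\ba$ would begin with both $\kappa_1$ and $\kappa_2$.
Let $\kappa_1=\kappa_2=0$.
If a component has even size, Proposition~\ref{even} leaves only $\one_{2j+2}\circ\one_{2k+2}$, and Proposition~\ref{rows}(i) gives case (i).
If both sizes are odd, all words of $N$ end in the residue of $a_1$, and all words of $M$ end in that of $a_2$.
A non-empty $\bd$ then forces $a_1\equiv a_2\pmod2$.

It remains to treat the case where $a_1,l_1,a_2,l_2$ have the same parity.
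If they are odd, Lemma~\ref{scopes} with $i=1$, applied to $\la$ and to its components, lowers each of them by one.
So we may suppose that they are even.
If $k_1k_2=j_1j_2=0$, then $S_\la=P_j\circ P_k$, and Proposition~\ref{rows}(ii) gives case (ii).

Otherwise, let $\phi$ be an idempotent of degree $0$.
By Lemmas~\ref{odd} and~\ref{oddhook}(ii), it agrees modulo $M\circ N^\bt$ with an element of $\End M\otimes\End N$.
That element preserves $M\circ N^\bt$ and is a scalar plus a nilpotent.
Hence $\phi$ acts by a scalar on $M\circ(N/N^\bt)$.
Dually, it acts by a scalar on $\ker\pi\circ N$, where $\pi:M\to P_j$ is dual to the inclusion of $(M^\du)^\bt$.
If both modules are non-zero, the scalars agree, as we see on their common subquotient $\ker\pi\circ(N/N^\bt)$.
Proposition~\ref{crit} and Lemma~\ref{oddhook}(iii) now give case (iii).
Here we use that $W(s)+W(j-s)$ is stable under $u\mapsto j-u$, which exchanges $j_1$ and $j_2$.
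\end{proof}

\begin{cor}
If $p\neq2$, the condition on $s$ in Theorem~\ref{main2}(iii) may be replaced by $jk>0$.
If $p=0$, case (iii) may be omitted.
In particular, \cite[Conjecture 5.5]{SS} is true.
\end{cor}

\begin{proof}
Let $p\neq2$.
For any $j,k$, the set $\Sigma(j,k)$ contains $s_0=\min(j,k)$.
If $s_0\geq1$, it contains $s_0-1$ exactly when $p\nmid|j-k|+2$.
If $s_0\geq2$ and $p$ divides $|j-k|+2$, it contains $s_0-2$.

Assume that both components are indecomposable.
If $k_1k_2>0$, these observations and \eqref{hookend} show that $\min(k_1,k_2)=1$ and $p\mid k$, and likewise for $j_1,j_2$.
So case (iii) requires $p>0$, and its condition on $s$ says that $p\nmid s$.
By the first paragraph, such an $s\in\Sigma(j,k)$ exists if and only if $s_0>0$.

For $p=0$, cases (i) and (ii) consist of the bihooks in \cite[Theorem 5.4]{SS}.
Together with the case $\kappa_1\neq\kappa_2$ of Theorem~\ref{main2}, this is the conjecture.
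\end{proof}

\begin{eg}
The nine examples listed after \cite[Conjecture 5.5]{SS} all fall under case (iii), with $s=1$ or $s=2$.
For instance, let $p=2$ and $\la=((3,1^2),(2j+1))$.
The condition $1\in W(s)+W(2-s)$ forces $s=1$, so $S_\la$ is decomposable if and only if $j$ is odd.
\end{eg}

\section{A row and an arbitrary partition}\label{sec:arb}

In this section $e\geq3$ and $\kappa_1=\kappa_2=0$.
We fix a partition $\la$ of $n$ with at least two rows and put $N=S_\la$.
This module is indecomposable by \cite[Corollary 3.12]{FS}.

\begin{thm}\label{mainrow}
Let $m\geq1$.
Then $S_{((m),\la)}$ is indecomposable, and $S_{(\la,(m))}$ is decomposable if and only if all of the following hold.
\begin{enumerate}
\item $m=je+e-1$ and $\la=(k_1e+e-1,k_2e)$ for some integers $j,k_1,k_2$.
\item $\binom{k_1+1}{u}=0$ in $\F$ for $1\leq u\leq k_2$.
\item $k_2\in W(k-s)$ for some $s\in\Sigma(j,k)$, where $k=k_1+k_2$.
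\end{enumerate}
\end{thm}

Every $\psi_u$ vanishes on $N^\bt$, so the quadratic relations give $y_1=\dots=y_n=0$ there.
Thus $N^\bt$ is a sum of copies of $\one_n$.
If $\la$ has two rows, dualising the presentation of $S^\la$ gives an embedding
\begin{equation}\label{embed}
N\hookrightarrow L(-1;\la_2)\circ\one_{\la_1}.
\end{equation}
If also $N^\bt\neq0$, then \eqref{coind} shows that $\la_1\equiv-1\pmod e$ and that $N^\bt$ is the image of the split.

\begin{lem}\label{tworow}
Suppose that $g:N\to L(i;r)\circ\one_{n-r}$ is non-zero.
Then $\la$ has two rows, $i=-1$ and $\la_2\leq r\leq\la_1$, and $g$ is unique up to a scalar.
The functional on $N$ corresponding to $g$ under \eqref{coind} is supported in a single degree $D_r$.
If $e\mid r$, then $D_r=D_{\la_2}$ if and only if $e\mid\la_2$.
\end{lem}

\begin{proof}
Divide the strands of $z_\la$ into blocks, one for each column of height at least two and one for the rest of the first row.
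Then $z_\la$ spans a one-dimensional module for the corresponding parabolic subalgebra.
The Mackey layers of the restriction of $L(i;r)\circ\one_{n-r}$ correspond to the ways of cutting each segment into consecutive pieces, one for each block.
By \eqref{coind}, our one-dimensional module maps non-trivially to a layer only if the word of each block is its piece of $\one_{n-r}$ followed by its piece of $L(i;r)$.
The map is then unique up to a scalar.

Residues decrease down a column and $e\geq3$, so each piece in a column has length at most one.
Hence $\la$ has two rows, and in each column of height two the upper node comes from $\one_{n-r}$ and the lower node from $L(i;r)$.
So $i=-1$ and $\la_2\leq r\leq\la_1$.
Only one layer is possible, namely that in which $L(i;r)$ supplies the second row and the last $r-\la_2$ nodes of the first.
This proves uniqueness.

Comparing this shuffle with the longest one gives $D_r=\deg z_\la-\sum(\alpha_x,\alpha_{x'})$.
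The sum is over the pairs in which a letter $x$ from $L(i;r)$ precedes a letter $x'$ from $\one_{n-r}$ in the word of $z_\la$.
Let $\sigma$ be the weight of the second row, and $\tau$ that of the last $r-\la_2$ nodes of the first.
Then $D_{\la_2}-D_r=-(\sigma,\tau)$.
If $e\mid r$, then $\sigma+\tau\in\Z\delta$, so this difference is $(\sigma,\sigma)$.
It vanishes exactly when $e\mid\la_2$.
\end{proof}

The first assertion of the next lemma is a case of the criterion of James \cite[Theorem 24.4]{Jam} and Lyle~\cite{Lyl} for a trivial submodule.

\begin{lem}\label{Btwo}
Let $\la=(k_1e+e-1,k_2e)$ and $k=k_1+k_2$.
Then $N^\bt\neq0$ if and only if condition (ii) of Theorem~\ref{mainrow} holds.
In that case $N$ is $k$-admissible, and $B(N)=\{b\leq k_1 : k_2\in W(b)\}$.
\end{lem}

\begin{proof}
We have $N^\bt\neq0$ exactly when the merge $P_{k_1}\circ Q_{k_2}\to P_k$ factors through $S^\la$.
This means that the Garnir elements $g^A=\sum_w\tau^A_w\psi^{\mathtt T^A}$ of \cite[\S5]{KMR} kill $P_k$.
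All $\psi_u$ vanish on $P_k$, so only the nodes for which $\mathtt T^A$ is the row-initial tableau matter.
These are $A=(1,ue)$ for $1\leq u\leq k_2$.
The Garnir belt of such a node has $k_1+1$ bricks, of which $u$ lie in the second row.
So $g^A$ acts as its number of terms, which is $\binom{k_1+1}{u}$.

Suppose that $N^\bt\neq0$.
The word of $z_\la$ is not $\bt_n$, so $\Hom(N,P_k)=0$ and $N$ is admissible.
By Lemma~\ref{tworow}, $\Hom(N,Q_b\circ P_{k-b})$ has dimension at most one, and is zero unless $k_2\leq b\leq k_1$.
For such $b$, consider
\[
g:N\hookrightarrow Q_{k_2}\circ P_{k_1}\to Q_{k_2}\circ Q_{b-k_2}\circ P_{k-b}\to Q_b\circ P_{k-b}.
\]
The dual of $g$ sends the generator to a non-trivial linear combination of vectors $\psi_wz^\la$, where $z^\la$ is the generator of $S^\la$.
Here $w$ shuffles the second row of the row-initial tableau with the last $(b-k_2)e$ entries of its first row.
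Those entries lie to the right of column $\la_2$, so all the resulting tableaux are standard.
Hence $g\neq0$, and $g$ spans the homomorphism space.

By uniqueness of splits, $g\iota$ is, up to a non-zero scalar, the split $P_k\to Q_b\circ P_{k-b}$ followed by the composite $Q_b\to Q_{k_2}\circ Q_{b-k_2}\to Q_b$ on the first factor.
By Proposition~\ref{rows}(i), that composite is a non-zero scalar times $\binom b{k_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainrow}]
The dual of $S_{((m),\la)}$ is $\one_m\circ N^\du$.
Since the word of $z_\la$ is not $\bt_n$, we have $(N^\du)^\bt=0$.
By Corollary~\ref{rowlead}, $\End(\one_m\circ N^\du)\cong\End N^\du$, which is local.

Suppose that $S_{(\la,(m))}=\one_m\circ N$ is decomposable.
Then it has an endomorphism of degree $0$ and order $r>0$.
By Corollary~\ref{rowlead}, $N^\bt\neq0$, and the leading term $f$ yields a non-zero map
\[
\Res_{n-r,r}N\to\one_{n-r}\boxtimes L(m-r;r).
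\]
By Lemma~\ref{tworow}, $\la$ has two rows, $r<n$ and $m-r\equiv-1\pmod e$.
The word $\bc$ begins with $0$ and $\ba\bc=\bt_n$, so $e\mid r$.
Hence $m\equiv-1\pmod e$, and $f$ has degree $0$ by Lemma~\ref{lead}.
By \eqref{embed}, $\la_1\equiv-1\pmod e$ and $N^\bt$ lies in degree $D_{\la_2}$.
Thus $D_r=D_{\la_2}$, and so $e\mid\la_2$.
This proves (i), and (ii) follows from Lemma~\ref{Btwo}.

Now assume (i) and (ii).
As $e\geq3$, the column-initial tableau is the only standard $\la$-tableau with its residue sequence.
So $\Hom(N,N/N^\bt)$ is spanned by the projection.
By Corollary~\ref{rowlead}, every map $P_j\circ N\to P_j\circ(N/N^\bt)$ has order $0$.
Every endomorphism of $P_j\circ N$ therefore acts by a scalar on $P_j\circ(N/N^\bt)$, and Proposition~\ref{crit} applies with $M=P_j$.

Since $0\in B(P_j)$, the module is decomposable if and only if $B(N)$ meets $W(k-s)$ for some $s\in\Sigma(j,k)$.
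By Lemma~\ref{Btwo}, $k_2\in B(N)$.
Moreover, $k_2\in W(b)$ and $b\in W(k-s)$ imply $k_2\in W(k-s)$.
The condition is therefore equivalent to (iii).
\end{proof}

\section{Proof of Propositions~\ref{rows} and~\ref{even}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{rows}}

(i) Write $L_k=L(i;ke)$.
We use the main result of \cite[\S4]{KMR}.
It provides elements $\tau_1,\dots,\tau_{d-1}\in R_{de}$ that satisfy the Coxeter relations on the stated weight space of any product $L_{k_1}\circ\dots\circ L_{k_t}$ with $\sum k_u=d$.
They make this space the permutation module $M^{(k_1,\dots,k_t)}$, with the generator as a tabloid.
A homomorphism commutes with the $\tau_u$ and is determined by its value on the generator, so we obtain a faithful functor.

A merge becomes the natural surjection of permutation modules.
A split becomes a non-zero multiple of the natural injection, since the fixed space of a transitive permutation module is one-dimensional.
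So $L_j\circ L_k\to L_j\circ L_b\circ L_{k-b}\to L_{j+b}\circ L_{k-b}$ becomes a non-zero multiple of $E^{(b)}$, and we obtain $F^{(b)}$ similarly.
These maps and the projections generate $S(2,d)$, so the functor is full.

(ii) Let $e_i^{*(h)}$ be defined like $e_i^{(h)}$, but on the first $h$ strands.
If $e_i^{*(h+1)}A=0$ and $e_i^{*(h'+1)}A'=0$, then the Mackey filtration of $e_i^{*(h+h')}(A\circ A')$ has the single layer $e_i^{*(h)}A\circ e_i^{*(h')}A'$.
This identification is natural and associative.

Put $\Gamma=e_{e-2}^{*(2)}\cdots e_1^{*(2)}e_0^{*(2)}$.
Since the word of $Q_b$ begins with $e-1$, we obtain
\[
\Gamma(P_j\circ P_k)\cong Q_j\circ Q_k,\qquad\Gamma(P_j\circ Q_b\circ P_{k-b})\cong Q_j\circ Q_b\circ Q_{k-b}.
\]
By naturality and exactness, $\Gamma x^{(b)}$ is a non-zero multiple of the split followed by the merge.

Now twist by the automorphism of the KLR algebra that reverses the strands and replaces each residue $i$ by $-2-i$.
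It fixes each $P_j$, reverses products, and turns $\Gamma$ into $e_0^{(2)}e_1^{(2)}\cdots e_{e-2}^{(2)}$.
For $0\leq i\leq e-2$, the bipartition $((je+i+1),(ke+i+1))$ has two removable $i$-nodes and no addable $i$-node.
So $\Gamma$ is fully faithful on the modules $P_j\circ P_k$ by Lemma~\ref{scopes}.
We compose it with the functor of (i).\qed

\subsection{Proof of Proposition~\ref{even}}

We need one more property of hooks of even size.

\begin{lem}\label{limbs}
Let $M=H(a,l)$ with $a+l$ odd and $al>0$, and let $R_u$ act on the last $u$ strands.
\begin{enumerate}
\item If $u>l$, every non-zero $R_u$-quotient of $M$ has a word ending in the residue of $a$.
\item If $u>a$, every non-zero $R_u$-submodule of $M$ has a word ending in the residue of $l$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the first strand may be forgotten, we may assume that $u\leq a+l$.
By \eqref{hook}, the $R_u$-module $M$ is filtered by products $L'\circ L''$, where $L'$ is a final part of the leg and $L''$ is a final part of the arm.
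If $u>l$, then $L''$ is non-empty, and the word of the generator ends as the arm does.
If $u>a$, then $L'$ is non-empty, and by \eqref{coind} every non-zero submodule has a word ending as the leg does.
\end{proof}

Taking $u=a+l+1$, we obtain the following for any hook module $M$ of even size.
\begin{itemize}
\item[$(*)$] If $M$ has a non-zero quotient whose words all end in $1$, then $\eta_M\geq0$.
If it has such a submodule, then $\eta_M\leq0$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{even}]
Let $m,n$ be the sizes of $M,N$.
By duality we may assume that $m$ is even, and that $m\leq n$ if $n$ is even.
Suppose that an endomorphism of degree $0$ has order $r>0$.

If $M=H(a,l)$, then either $m-r>l$ or $r>a$.
When $\eta_M\neq0$, the quantity $\eta_M\zeta$ is larger on words ending in the residue of $l$ than on words ending in that of $a$.
Applying Lemma~\ref{limbs} to the strands of $\bb$ or of $\bd$ therefore gives the following statement, which is trivial when $\eta_M=0$.
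\begin{itemize}
\item[$(**)$] For each occurring quadruple there is one with the same $\ba$ and $\bc$ and with $\Delta_M\geq0$.
\end{itemize}
Note also that $\Delta_N\geq-1$, and that $\Delta_N=0$ if $n$ is odd.

\medskip\noindent\emph{Step 1: $r$ is even.}
Suppose not.
Then $\bb$ is non-empty and begins with $0$, so $\ba$ ends in $1$ and $\theta\in\alpha_1+\Z\delta$.
If $n$ is even, the left-hand side of \eqref{deg} is $-2$, contradicting $(**)$.

If $n$ is odd, then $\bc$ has even length, so $\gamma\in\alpha_1+\Z\delta$ and the left-hand side is $0$.
The word $\bb$ has weight in $\alpha_0+\Z\delta$, so it ends in $0$, and $\bd$ begins with $1$.
Thus $\bc$ is non-empty, and it ends in $1$ because $\ba\bc$ does.
So $[\bc|\bd]=1$ for every occurring quadruple, again contradicting $(**)$.

From now on, the left-hand side of \eqref{deg} is $0$.

\medskip\noindent\emph{Step 2: every occurring $\ba$ ends in $1$.}
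Fix an occurring $\ba$ that ends in $0$.
If $r<m$, then $[\ba|\bb]=[\ba|\bc]=1$.
If $n$ is odd, then $[\ba|\bc]=1$ and $\Delta_N=0$.
Both cases contradict $(**)$, so $r=m$ and $n$ is even.

Suppose that $m<n$.
Then $\bd$ begins with $0$, neither module is one-dimensional, and \eqref{deg} reads
\[
0=1+\zeta(\bc)+\eta_M(\zeta(\bd)-1)+\eta_N(\zeta(\bc)-\zeta(\bd)).
\]
For each $\bc$ occurring with $\ba$, Lemma~\ref{limbs}(ii) lets us choose $\bd$ with $\zeta(\bd)=(1+\eta_M)/2$.
If $\eta_M=-1$, the right-hand side is then at least $2$.
So $\eta_M=1$, and the equation becomes $0=1-\eta_N+(1+\eta_N)\zeta(\bc)$.
Hence every $\bc$ occurring with $\ba$ ends in $1$.
The dual of Lemma~\ref{cut}, applied between $\bc$ and $\bd$, gives $\bc\bd=\bt_n$ for all quadruples with this $\ba$.
This contradicts our choice of $\bd$ ending in $0$.

Suppose that $m=n$.
Let $w=s_mw'$ be the longest shuffle, so that $\psi_w=\psi_m\psi_{w'}$ and all other shuffles are shorter than $w'$.
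Choose $v\in e(\ba)M\otimes e(\bd)N$ with $f(v)\neq0$.
Its image under the endomorphism is
\[
\psi_wf(v)+\psi_{w'}v'+(\text{shorter terms})
\]
for some $v'\in M\otimes N$.
This vector is killed by $y_{m+1}$, because $v$ is.
The letters in positions $m$ and $m+1$ are both $0$, so $y_{m+1}\psi_m=\psi_my_m+1$ here.
The term $\psi_my_m\psi_{w'}f(v)$ does not involve $w'$, since $s_mw''\neq w'$ for every $w''$ shorter than $w'$.
The coefficient of $\psi_{w'}$ therefore gives $f(v)+y_{2m}v'=0$.
But the last letter of a word of $N$ is in no double, so $y_{2m}v'=0$.
This contradiction completes Step 2.

\medskip\noindent\emph{Step 3: conclusion.}
We claim that every occurring $\ba\bb$ ends in $1$, and that $M$ has a non-zero quotient whose words all end in $1$.
For $r=m$ this is Step 2, and for $r<m$ it follows from Step 2 and the dual of Lemma~\ref{cut}.
By $(*)$, $\eta_M\geq0$.

Suppose that $n$ is odd.
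Then $\ba\bc=\bt_n$ by Lemma~\ref{cut}, so $\bc$ has odd length and ends in $0$.
Hence $\bd$ begins with $1$, the word $\bb$ is non-empty, and $[\bb|\bd]=1$.
This holds for every occurring quadruple and contradicts $(**)$.

So $n$ is even.
Arguing for $N$ as we did for $M$, every occurring $\ba\bc$ ends in $1$, and $\eta_N\leq0$.
Now $\Delta_M=\eta_M\zeta(\bd)$ and $\Delta_N=-\eta_N\zeta(\bd)$ are non-negative, so every term on the right of \eqref{deg} vanishes.
By hypothesis $\eta_M$ and $\eta_N$ are not both zero, so $\bd$ always ends in $1$.
It also begins with $0$, either because $\bb$ is empty or because $[\bb|\bd]=0$.

It follows that $M$ has a non-zero submodule whose words all end in $1$.
This is immediate if $\bb$ is empty, and otherwise follows from Lemma~\ref{cut} applied between $\bb$ and $\bd$.
Dually, using $\bc$ and $\bd$, the module $N$ has such a quotient.
By $(*)$ we get $\eta_M=\eta_N=0$, which is the case that we excluded.
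\end{proof}

\end{document}
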